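\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Interval Pattern Embeddings and Torus Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15; 05E14}

\begin{abstract}
We give an elementary proof of Woo's theorem that an interval pattern
embedding between arbitrary Weyl groups induces an isomorphism of
Richardson varieties respecting their stratifications.  The proof
counts torus fixed points and takes limits inside a Schubert cell.  It
needs neither the theorem of Billey and Braden on the geometric
pattern map nor the irreducibility or dimension of Richardson
varieties.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Woo \cite{Woo}: when one
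Bruhat interval pattern embeds in another, the two Richardson
varieties are isomorphic, stratum by stratum.  Interval pattern
embeddings were introduced for symmetric groups by Woo and Yong
\cite{WooYon}.  Woo defined them in every Lie type by means of the
root subsystem patterns of Billey and Postnikov \cite{BilPos} and
Billey and Braden \cite{BilBra}.

The theorem is useful because it carries singularities from one flag
variety to another.  Woo deduced from it that interval patterns govern
local properties of Schubert varieties and preserve Kazhdan--Lusztig
polynomials, and Baine and Tubbenhauer \cite{BaiTub} have recently
applied it to $p$-Kazhdan--Lusztig polynomials.  His proof rests on two
results.  The first is the theorem of Billey and Braden identifying
each component of the fixed locus of a one parameter subgroup with the
flag variety of a Levi subgroup.  The second is that Richardson
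varieties are irreducible of known dimension \cite{Rich}, which turns
an inclusion into an equality.  Adeyemo and Sottile
\cite[Thm.~2.3]{AdeSot} treat lower intervals in a standard parabolic
subgroup using a section of the pattern map.  Their argument adapts to
the general case, but it too depends on the second result.

Our proof uses neither.  The smaller flag variety sits in the larger
one as an orbit of a Levi subgroup.  Since the two intervals have the
same number of elements, this orbit contains every torus fixed point
of the Richardson variety in the larger flag variety.  An argument of
a few lines, about the edges of a cone spanned by roots, then shows
that the orbit contains the whole Richardson variety.  The only
geometric input is textbook material on orbits and the Bruhat
decomposition.

The ingredients have precedents.  The orbit map is the section of the
pattern map studied in \cite{AdeSot}, and in type A by Bergeron and
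Sottile \cite{BerSot}.  The cone argument is a local form of the
observation of Gelfand and Serganova \cite{GelSer} that the moment
polytope of a torus orbit closure has edges parallel to roots.  Buch,
Chaput, and Perrin \cite{BCP} call a subvariety $T$-convex if
containment in it can be tested on fixed points.  Our
Lemma~\ref{lem:cone} says that the Levi orbit is $T$-convex, which
could also be deduced from \cite[Thm.~6.3]{BCP} together with
\cite[Thm.~2.3]{AdeSot}.  What we add is a direct proof of that lemma,
and the observation that with it a count of fixed points replaces the
comparison of dimensions.

\section{Flag Varieties and Interval Pattern Embeddings}

Let $G$ be a connected semisimple group over a field $\Bbbk$, with a
split maximal torus $T$ and opposite Borel subgroups $B$ and $B_-$
containing $T$.  Write $\Phi=\Phi_+\sqcup\Phi_-$ for the roots, $V$ for
their real span, and $W$ for the Weyl group, with length function
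$\ell$.  The map we construct is defined over $\Bbbk$, and everything
we claim about it can be checked after extending scalars, so we take
$\Bbbk$ to be algebraically closed.  Its characteristic is arbitrary.
Subvarieties always carry their reduced structure.

The {\bf inversion set} of $\tau\in W$ is
$I(\tau)=\Phi_+\cap\tau\Phi_-$.  {\bf Bruhat order} is generated by
the relations $s_\alpha\tau<\tau$ for $\alpha\in I(\tau)$.  The
$T$-fixed points of $G/B$ are the points $e_\tau=\tau B$.  The {\bf
Schubert cell} $X^\circ_\tau=Be_\tau$ and the {\bf opposite Schubert
cell} $\Omega^\circ_\tau=B_-e_\tau$ have closures $X_\tau$ and
$\Omega_\tau$, and for $x\leq w$ the {\bf Richardson variety} is
$X^x_w=\Omega_x\cap X_w$.  For each root $\alpha$, parametrize the
root subgroup $U_\alpha$ by $\varepsilon_\alpha:\Bbbk\to U_\alpha$, so
that $t\varepsilon_\alpha(c)t^{-1}=\varepsilon_\alpha(\alpha(t)c)$ for
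$t\in T$.  We use three standard facts, which hold for all connected
reductive groups; see \cite[Ch.~8]{Spr}.

\begin{enumerate}
\item[(A)] The Schubert cells partition $G/B$, as do the opposite
  cells.  Moreover $X_w=\bigcup_{\tau\leq w}X^\circ_\tau$ and
  $\Omega_x=\bigcup_{\sigma\geq x}\Omega^\circ_\sigma$.
\item[(B)] Fix an ordering of $\Phi_+$.  Each $p\in X^\circ_\tau$ can
  be written as
  \[
  p=\prod_{\alpha\in S}\varepsilon_\alpha(c_\alpha)\cdot e_\tau,
  \]
  where $S\subseteq I(\tau)$ and every $c_\alpha$ is nonzero.
\item[(C)] If $\beta\in I(\tau)$ and $c\neq0$, then the closure of the
  $T$-orbit of $\varepsilon_\beta(c)e_\tau$ contains
  $e_{s_\beta\tau}$.  (This is a calculation in $SL_2$.)
\end{enumerate}

Let $p$ be as in (B), and let $\lambda$ be a cocharacter of $T$ with
$\langle\lambda,\alpha\rangle\geq0$ for all $\alpha\in S$.  Acting by
$\lambda(t)$ multiplies $c_\alpha$ by
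$t^{\langle\lambda,\alpha\rangle}$, so
\begin{equation}\label{eq:limit}
\lim_{t\to0}\lambda(t)\,p=
\prod_{\alpha\in S,\ \langle\lambda,\alpha\rangle=0}
\varepsilon_\alpha(c_\alpha)\cdot e_\tau .
\end{equation}
Choosing $\lambda$ positive on $\Phi_+$ shows that
$e_\tau\in\overline{Tp}$.  In particular, if $\Omega^\circ_\sigma$
meets $X^\circ_\tau$, then $e_\tau\in\Omega_\sigma$, so
$\sigma\leq\tau$.  With (A), this gives the usual stratification
\begin{equation}\label{eq:strata}
X^x_w=\bigsqcup_{\sigma,\tau\in[x,w]}
\Omega^\circ_\sigma\cap X^\circ_\tau ,
\end{equation}
and shows that the fixed points of $X^x_w$ are the $e_\sigma$ with
$\sigma\in[x,w]$.

A {\bf subsystem embedding} identifies a second root system $\Phi'$,
spanning $V'$, with $\Phi\cap V'$ for a subspace $V'\subseteq V$, in
such a way that $\Phi'_+=\Phi_+\cap V'$.  We suppress the embedding
from the notation, so the Weyl group $W'$ of $\Phi'$ is the subgroup of
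$W$ generated by the $s_\alpha$ with $\alpha\in\Phi'$.  Let
$G'\supseteq T$ be the Levi subgroup with roots $\Phi'$, and let
$B'\subseteq B$ and $B'_-\subseteq B_-$ be its Borel subgroups with
roots $\Phi'_+$ and $\Phi'_-$.  Then $G'/B'$ is the flag variety of
$\Phi'$.  Primes mark objects belonging to $W'$ or to $G'/B'$.

The {\bf flattening map} $\phi:W\to W'$ is defined by
$I'(\phi(\sigma))=I(\sigma)\cap\Phi'$, or equivalently by
\begin{equation}\label{eq:flat}
\phi(\sigma)\Phi'_+=\sigma\Phi_+\cap\Phi'.
\end{equation}
Let $[u,v]$ be a Bruhat interval of $W'$ and $[x,w]$ one of $W$.
Following \cite{Woo}, we say that $[u,v]$ {\bf (interval pattern)
embeds} in $[x,w]$ if
\begin{enumerate}
\item[(i)] $\phi(x)=u$ and $\phi(w)=v$,
\item[(ii)] $W'x=W'w$, and
\item[(iii)] the posets $[u,v]$ and $[x,w]$ are isomorphic.
\end{enumerate}

Assume (i) and (ii), and put $y=v^{-1}w$.  We recall from
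\cite[Thm.~2]{BilBra} how $\phi$ behaves on the coset $W'y$.  Since
$W'$ preserves $\Phi'$, equation \eqref{eq:flat} gives
$\phi(\rho\sigma)=\rho\,\phi(\sigma)$ for $\rho\in W'$.  Hence
$\phi(y)=1$, and $\rho\mapsto\rho y$ is a bijection $W'\to W'y$ with
inverse $\phi$, taking $u$ to $x$ and $v$ to $w$.  It preserves order,
because $\alpha\in I'(\rho)$ implies $\alpha\in I(\rho y)$ and so
$s_\alpha\rho y<\rho y$.  Therefore
\begin{equation}\label{eq:incl}
[u,v]\,y\subseteq[x,w].
\end{equation}

\section{Main Theorem and Corollary}

The following is \cite[Thm.~1]{Woo}.

\begin{theorem}\label{thm:main}
If $[u,v]$ interval pattern embeds in $[x,w]$, then there is an
isomorphism $X^x_w\to{X'}^u_v$ which, for all $\sigma,\tau\in[x,w]$,
carries $\Omega^\circ_\sigma\cap X^\circ_\tau$ onto
${\Omega'}^\circ_{\phi(\sigma)}\cap{X'}^\circ_{\phi(\tau)}$.
\end{theorem}

Our proof uses (iii) only to know that the two intervals have the same
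number of elements.  Woo remarks that (iii) can be replaced by an
equality of lengths, and that this can be shown combinatorially.  The
theorem does not depend on that remark, but for completeness we derive
this form as well, by a standard argument with maximal chains.

\begin{corollary}
The conclusion of Theorem~\ref{thm:main} holds whenever {\rm(i)} and
{\rm(ii)} hold and $\ell(w)-\ell(x)=\ell'(v)-\ell'(u)$.
\end{corollary}

\begin{proof}
We check (iii).  Bruhat intervals are graded, those of length two have
exactly two middle elements, and, by shellability, any two maximal
chains of an interval are joined by a sequence of maximal chains in
which one element changes at each step \cite[\S\S2.2, 2.7]{BjoBre}.
As the lengths agree, the order preserving injection
$\rho\mapsto\rho y$ takes maximal chains of $[u,v]$ to maximal chains
of $[x,w]$.  It takes the two middle elements of a subinterval
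$[\rho,\pi]$ of length two to the two middle elements of
$[\rho y,\pi y]$, so the set of image chains is closed under changing
one element.  Thus every maximal chain of $[x,w]$ is an image, and the
injection is an isomorphism of posets.
\end{proof}

\section{The Levi Orbit}

Let $y\in W$ satisfy $\phi(y)=1$, that is,
$y\Phi_+\cap\Phi'=\Phi'_+$.  We first identify the orbit $G'e_y$.

\begin{lemma}\label{lem:orbit}
The map $j:G'/B'\to G/B$ given by $gB'\mapsto ge_y$ is a closed
embedding with image $G'e_y$.  For every $\rho\in W'$,
\[
j^{-1}(X^\circ_{\rho y})={X'}^\circ_\rho
\qquad\text{and}\qquad
j^{-1}(\Omega^\circ_{\rho y})={\Omega'}^\circ_\rho .
\]
\end{lemma}

\begin{proof}
The stabilizer $G'\cap yBy^{-1}$ of $e_y$ in $G'$ is solvable and
contains the Borel subgroup $B'$, so it equals $B'$.  Comparing roots
also gives $\Lie G'\cap\Ad(y)\Lie B=\Lie B'$, so the orbit map is
separable.  Hence $j$ is an isomorphism onto the orbit
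\cite[Prop.~6.7]{Bor}, which is closed because $G'/B'$ is projective.

Since $j$ is $G'$-equivariant and $j(e'_\rho)=e_{\rho y}$, it maps
$B'e'_\rho$ into $Be_{\rho y}$ and $B'_-e'_\rho$ into $B_-e_{\rho y}$.
Each family of cells partitions its flag variety, so the preimages are
as stated.
\end{proof}

Next we show that containment in this orbit can be tested on fixed
points.

\begin{lemma}\label{lem:cone}
Let $Z\subseteq G/B$ be closed and $T$-stable, and suppose that
$\sigma\in W'y$ whenever $e_\sigma\in Z$.  Then $Z\subseteq G'e_y$.
\end{lemma}

\begin{proof}
Let $p\in Z$, and write
$p=\prod_{\alpha\in S}\varepsilon_\alpha(c_\alpha)\cdot e_\tau$ as in
(B).  Since $e_\tau\in\overline{Tp}\subseteq Z$, we have
$\tau\in W'y$, so $e_\tau\in G'e_y$.  It therefore suffices to show
that $S\subseteq\Phi'$.

As $S$ consists of positive roots, the convex cone it spans contains
no line, and so is spanned by its edges.  Let $\beta\in S$ span an
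edge.  No other element of $S$ is proportional to $\beta$, so some
cocharacter $\lambda$ vanishes on $\beta$ and is positive on the rest
of $S$.  By \eqref{eq:limit}, $Z$ contains
$\varepsilon_\beta(c_\beta)e_\tau$, and by (C) it contains
$e_{s_\beta\tau}$.  Thus $s_\beta\tau\in W'y=W'\tau$, so
$s_\beta\in W'$.  Since $W'$ acts trivially on $V/V'$ and
$s_\beta\beta=-\beta$, we get $\beta\in V'$.  Every edge therefore
lies in $V'$, and $S\subseteq\Phi\cap V'=\Phi'$.
\end{proof}

\section{Proof of Main Theorem}

Let $y=v^{-1}w$.  By (iii), the two sides of \eqref{eq:incl} have the
same number of elements, so
\[
[x,w]=[u,v]\,y\subseteq W'y .
\]
The fixed points of $X^x_w$ are indexed by $[x,w]$, so
Lemma~\ref{lem:cone} shows that $X^x_w$ lies in $G'e_y$, the image of
the closed embedding $j$.

If $\sigma,\tau\in[x,w]$, then $\sigma=\phi(\sigma)y$ and
$\tau=\phi(\tau)y$, and Lemma~\ref{lem:orbit} gives
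\[
j^{-1}(\Omega^\circ_\sigma\cap X^\circ_\tau)=
{\Omega'}^\circ_{\phi(\sigma)}\cap{X'}^\circ_{\phi(\tau)} .
\]
As $\sigma$ and $\tau$ run over $[x,w]$, their flattenings run over
$[u,v]$.  Taking the union and applying \eqref{eq:strata} in both flag
varieties, we find $j^{-1}(X^x_w)={X'}^u_v$.  Hence $j^{-1}$ restricts
to an isomorphism $X^x_w\to{X'}^u_v$ which acts on the strata as
required. \qed

\end{document}
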